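# Optimal finite-time simulation of the fractional particle number in one-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional particle number $\mathcal N_s$ of the generalized Su-Schrieffer-Heeger model can be simulated by slowly reversing the dimerization and recording the particle transport. We solve the finite-time version of this problem. If the mean modulus of the two hopping amplitudes is at most $J_m$, the shortest reversal that creates no excitations takes exactly $\pi|\mathcal N_s|/(2J_m)$, whatever the gap. The shortest ideal Thouless cycle takes $\pi/(2J_m)$. Both limits are attained by a Toda flow, which can be run with real hoppings and two pulses of the staggered potential. We also prove a converse: every excitation-free nearest-neighbor protocol has the propagator of this flow, up to a dynamical phase. This gives a sharp lower bound on the amount of negative or complex hopping that such a protocol needs. With positive hoppings, exact transport between dispersive ground states is impossible. Protocols with bounded positive hoppings, whose ratio has bounded logarithmic variation, leave an excitation density of at least $\exp(-CT\ln^2T)$ after a time $T$.

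## I. Introduction

A domain wall in a dimerized chain of fermions binds a fractional particle number (FPN) [1,2]. In the generalized Su-Schrieffer-Heeger (SSH) model, also called the Rice-Mele model, take dimerization $\pm\delta_0$ on the two sides and staggered potential $\Delta_0\ge0$. The Dirac approximation then gives

$$\mathcal N_s=-\frac{\theta_0}{\pi},\qquad \theta_0=\arctan\frac{4\delta_0}{\Delta_0}.\tag{1}$$

Zhang, Mei, Xue, Zhu and Wang [3] proposed to measure this number in an optical lattice without building a wall. The dimerization is reversed in time, and the FPN appears as the transported charge. This process is part of a Thouless cycle [4], which has since been realized with cold atoms [5]. The scheme is adiabatic. Its proposed ramp lasts about $10^3$ hopping times, and driving at a finite rate generally produces excitations and corrections to the charge [6].

Several works have accelerated such pumps. Counterdiabatic driving [7,8] generally needs long-range hopping. Chiel, Jarzynski and Sau [8] obtained an exact nearest-neighbor protocol for flat bands and treated dispersive initial states numerically. The closest earlier work is that of Malikis and Cheianov [9], who constructed exact finite-time cycles for dispersive bands from the sinh-Gordon equation. Their cycles use complex hopping, and they left open a rigorous upper bound on the frequency. Kang and Nagaosa [10] recently bounded the duration of a pump through the maximal current. Makarevich *et al.* [11] studied time-optimal SSH controls within a given momentum sector.

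In this work, we determine the optimum for the entire filled band. Firstly, we find the exact minimal duration of the FPN scheme and of an ideal cycle, which answers the question left in Ref. [9]. Secondly, we classify the propagators of all exact protocols. This shows that a sign or phase of the hopping is necessary, and gives the least amount required. Finally, we bound from below the excitations produced by protocols with positive hopping. The flow that attains our bounds is a limiting member of the family in Ref. [9], and Toda flows were introduced as shortcuts to adiabaticity in Ref. [12]. Our contribution is the optimality of this flow and the converse results.

Section II defines the model and the particle transport, and Sec. III presents the scheme. Section IV proves the three limits. Section V discusses optical lattices, and Sec. VI concludes.

## II. Particle transport in the SSH model

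We set $\hbar=1$ and measure lengths in two-site unit cells. The infinite chain is described by

$$H=\sum_n\left(t_n\hat c_n^\dagger\hat c_{n+1}+\text{H.c.}\right)+\frac\Delta2\sum_n(-1)^n\hat c_n^\dagger\hat c_n ,\tag{2}$$

where $t_n=v=J+\delta$ for even $n$ and $t_n=w=J-\delta$ for odd $n$. A *protocol* is any choice of integrable functions $v(t)$, $w(t)$ and $\Delta(t)$ on $[0,T]$. We allow complex $v$ and $w$. In particular, a uniform force can be represented by a common phase.

With $u=e^{ik/2}$ and $z=u^2$, the Bloch Hamiltonian is

$$h(u)=\begin{pmatrix}\Delta/2& vu+\bar w/u\\ wu+\bar v/u&-\Delta/2\end{pmatrix}.\tag{3}$$

Its propagator $U(u)$ is holomorphic for all complex $u\ne0$ and unitary for $|u|=1$. It satisfies $U(-u)=\sigma_zU(u)\sigma_z$ and $\det U=1$, so that $\|U^{-1}\|=\|U\|$. Only the anti-Hermitian part of $h$ changes norms, and hence

$$\ln\|U(u)\|\le\max(|u|,|u|^{-1})\int_0^T(|v|+|w|)\,dt .\tag{4}$$

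Let $P(k,t)$ be the projector on the occupied state, with initial value $P_a$, and let $\langle\cdot\rangle$ denote the average over $0\le k\le2\pi$. The transported charge, which is the center-of-mass shift per particle, is

$$Q[U]=\int_0^T\!dt\,\langle\operatorname{tr}P\,\partial_kh\rangle=\langle\operatorname{tr}P_a\,iU^{-1}\partial_kU\rangle=-i\int_0^T\!dt\,\langle\operatorname{tr}P[\partial_kP,\partial_tP]\rangle .\tag{5}$$

The second form follows from the equation of motion for $U$. The third follows from $\partial_tP=-i[h,P]$ and an integration by parts in $k$. The charge is additive over successive evolutions. If $U$ commutes with $P_a$, with eigenvalue $f(k)$ on the occupied state, then $Q=\langle i\partial_kf/f\rangle$ is an integer winding number.

The initial and final Hamiltonians are taken to be gapped, with positive hoppings. Dividing such a Hamiltonian by $\sqrt{vw}$ leaves its ground state unchanged and gives

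$$L(\theta)=\begin{pmatrix}M&Vu+W/u\\ Wu+V/u&-M\end{pmatrix},\qquad M=2\gamma\cos\theta,\qquad V,W=r\pm\gamma\sin\theta .\tag{6}$$

Here

$$r=\sqrt{1+\gamma^2\sin^2\theta},\qquad \tan\theta=\frac{4\delta}{\Delta},\qquad \gamma^2=\frac{\delta^2+\Delta^2/16}{J^2-\delta^2},$$

and $VW=1$. The eigenvalues $\pm E$ do not depend on $\theta$:

$$E^2=z+z^{-1}+2+4\gamma^2=z\left(1+\frac Rz\right)\left(1+\frac1{Rz}\right),\tag{7}$$

where $R>1$ is defined by $R+R^{-1}=2+4\gamma^2$. The correlation length is $1/\ln R$.

We write $L_a$ and $L_b$ for the two endpoints. Let $p(k)$ be the final probability of occupying the upper band of $L_b$, and let $n_{\rm ex}=\langle p\rangle$ be the excitation density. A protocol is *exact* if $p(k)=0$ for all $k$.

The *kink* of Ref. [3] takes $\delta$ from $-\delta_0$ to $\delta_0$, with the same $J$ and $\Delta_0$ at both ends. Its endpoints have equal $\gamma$, and their angles are $-\theta_0$ and $\theta_0$.

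## III. Scheme to measure the FPN in finite time

Choose a monotonic function $\theta(t)$ running from $\theta_a$ to $\theta_b$, and drive the lattice with

$$v=-i\lambda V(\theta),\qquad w=-i\lambda W(\theta),\qquad\Delta=0,\qquad\lambda=\frac{\dot\theta}{4r}.\tag{8}$$

Write the resulting Bloch Hamiltonian as $\lambda B$. Equation (6) gives

$$4r\,\partial_\theta(V,W,M)=\big(2MV,\,-2MW,\,-2(V^2-W^2)\big).$$

These are the period-two Toda equations. Multiplying out the matrices shows that they are equivalent to $4r\,\partial_\theta L=-i[B,L]$. The propagator $G$ of the drive therefore satisfies

$$G\,L(\theta_a)\,G^{-1}=L(\theta_b).\tag{9}$$

The protocol is exact, and $G$ does not depend on the speed at which $\theta$ is swept.

Since $\partial_kB=(L-M\sigma_z)/2$ and $P=(1-L/E)/2$, the current is $-\lambda\langle E-M^2/E\rangle/2$. The transported charge is

$$\mathcal Q(\theta_a,\theta_b)=-\frac{\kappa}{2\pi}\int_{\theta_a}^{\theta_b}\frac{(1+\gamma^2)\,\mathsf E(\kappa)-\gamma^2\cos^2\theta\,\mathsf K(\kappa)}{r(\theta)}\,d\theta ,\tag{10}$$

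where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals of modulus $\kappa=(1+\gamma^2)^{-1/2}$. The integrand is positive because $E^2\ge M^2$. A full turn of $\theta$ gives $\mathcal Q=-1$ by Legendre's relation.

The last form in Eq. (5) is the Berry-curvature integral of Ref. [3], which is unchanged by gapped deformations of the path. Thus $\mathcal Q(-\theta_0,\theta_0)$ is exactly the adiabatic charge. By the interface charge theorem [13], it is also the charge of the lattice domain wall, modulo an integer and up to the orientation of the wall. Elliptic-integral forms of this polarization are known [14]. Expanding Eq. (10) at small $\gamma$ gives $\mathcal Q=\mathcal N_s+O(\gamma^2\ln\gamma^{-1})$.

Complex amplitudes can be avoided. Conjugation by $e^{i\pi\sigma_z/4}$ maps $(v,w)$ to $(iv,-iw)$, and so turns Eq. (8) into $v=\lambda V$, $w=-\lambda W$. With $\dot\theta=4J_m$, the kink is realized in three steps.

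1. With the hopping off, apply a staggered pulse of area $\int\Delta\,dt=-\pi/2$.
2. Set $\Delta=0$ and, for $0\le t\le\theta_0/(2J_m)$, apply

$$\delta(t)=J_m,\qquad J(t)=\frac{J_m\gamma\sin\theta}{\sqrt{1+\gamma^2\sin^2\theta}},\qquad\theta=4J_mt-\theta_0 .\tag{11}$$

3. With the hopping off, apply a staggered pulse of area $+\pi/2$.

The two pulses carry no current. During the second step $|v|+|w|=2J_m$, and the two hoppings have opposite signs.

## IV. Limits on finite-time transport

### A. Minimal duration

**Theorem 1.** *Every exact kink protocol satisfies*

$$\int_0^T|v|\,dt\ge\frac\pi2|\mathcal N_s|,\qquad\int_0^T|w|\,dt\ge\frac\pi2|\mathcal N_s| .\tag{12}$$

*For an exact closed cycle with $Q\ne0$, both integrals are at least $\pi/2$. Under the constraint $|v|+|w|\le2J_m$, with $\Delta(t)$ arbitrary, the minimal durations are*

$$T_{\rm kink}=\frac{\pi|\mathcal N_s|}{2J_m},\qquad T_{\rm cycle}=\frac{\pi}{2J_m}.\tag{13}$$

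*Proof.* Conjugation by $e^{-ik\sigma_z/4}$ changes the upper off-diagonal entry of $h$ to $v+\bar we^{-ik}$. In this gauge, $\|h_k-h_{k'}\|\le2|w|$ for any two momenta. The matrix $U_k^{-1}U_{k'}$ evolves under $U_k^{-1}(h_{k'}-h_k)U_k$. Its distance from the identity on the unit sphere $SU(2)$ is therefore at most $2\int|w|\,dt$. It follows that the angle between the Bloch vectors at $k$ and $k'$ changes by at most $4\int|w|\,dt$.

For the kink, take $k=0$ and $k'=\pi$. In this gauge,

$$L_{k=0}=2(r\sigma_x+\gamma\cos\theta\,\sigma_z),\qquad L_{k=\pi}=2\gamma(\sin\theta\,\sigma_x+\cos\theta\,\sigma_z).$$

The first vector has the same polar angle $\chi$ at both endpoints, and $\theta_0\le\chi\le\pi/2$ because $r>\gamma\sin\theta_0$. The second has signed polar angle $\theta$. Their relative angle must change from $\chi+\theta_0$ to $\chi-\theta_0$. Hence $4\int|w|\,dt\ge2\theta_0$.

For a cycle with $Q\neq0$, the eigenvalue $f(k)$ has nonzero winding and so takes both values $\pm1$. At these two momenta $U=\pm1$. These matrices are a distance $\pi$ apart, so $2\int|w|\,dt\ge\pi$.

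The opposite conjugation gives the entry $ve^{ik}+\bar w$, and the same argument bounds $\int|v|\,dt$. Finally, Eq. (8) with $\dot\theta=4J_m$ obeys the constraint and lasts $|\theta_b-\theta_a|/(4J_m)$. This attains both times in Eq. (13). ∎

Equation (13) holds for all lattice parameters, even though it contains the Dirac expression (1). The maximal angular frequency of an ideal pump is $4J_m$, independently of the gap. If instead each hopping is bounded by $J_m$, Theorem 1 still gives $T\ge\pi/(2J_m)$ for a cycle. The bound of Ref. [10], which also covers nonideal cycles, gives $T\ge1/J_m$ for one pumped particle.

The kink bound is stable under errors. An excitation probability $p$ tilts a Bloch vector by $2\arcsin\sqrt p$. For an inexact protocol, each bound in Eq. (12) is therefore lowered by at most $\frac12[\arcsin\sqrt{p(0)}+\arcsin\sqrt{p(\pi)}]$.

### B. Classification of exact protocols

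We measure the use of negative or complex hopping by

$$\mathcal A=\int_0^T\big|\operatorname{Im}\sqrt{vw}\big|\,dt .\tag{14}$$

For real parameters, $\mathcal A=\int\sqrt{\max(\delta^2-J^2,0)}\,dt$. The final state fixes $\theta_b$ only modulo $2\pi$, and we call a choice of representative a *branch*.

**Theorem 2.** *An exact protocol from $L_a$ to $L_b$ exists if and only if $\gamma_a=\gamma_b$. For every exact protocol there are a branch of $\theta_b$ and a real number $\tau$ such that*

$$U=\pm\,G\,e^{-i\tau L_a},\qquad Q=\mathcal Q(\theta_a,\theta_b),\tag{15}$$

*and*

$$\mathcal A\ \ge\ s\equiv\frac14\left|\int_{\theta_a}^{\theta_b}\frac{d\theta}{\sqrt{1+\gamma^2\sin^2\theta}}\right| .\tag{16}$$

*The drive (8) attains equality.*

In particular, a cycle that pumps $n$ particles requires $\mathcal A\ge|n|\,\kappa\,\mathsf K(\gamma\kappa)$. If $vw\ge0$ throughout, then $\mathcal A=0$, which forces $\theta_b=\theta_a$ and $Q=0$. **No exact protocol with real $|\delta(t)|\le|J(t)|$ transports any charge or changes the ground state.** This holds for every finite duration and every staggered potential. The bound per particle vanishes as $\gamma\to\infty$, consistently with the exact flat-band protocol of Ref. [8].

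The proof uses two lemmas. The first is in the spirit of the uniqueness of Baker-Akhiezer functions [15]. The growth estimate in the second is an analog of the Krein-de Branges formula for exponential type [16].

Write $L_a=\boldsymbol\ell\cdot\boldsymbol\sigma$, where

$$\boldsymbol\ell=\left(2r\cos\tfrac k2,\ -2\gamma\sin\theta_a\sin\tfrac k2,\ M\right).$$

We need a vector $\boldsymbol\nu$ with $\boldsymbol\nu\cdot\boldsymbol\ell=1$. If $M\ne0$, take $\boldsymbol\nu=(0,0,1/M)$. Otherwise take $\boldsymbol\nu=\big(\cos\frac k2/(2r),\,-\sin\frac k2/(2\gamma\sin\theta_a),\,0\big)$. For a matrix $X=\alpha-i\boldsymbol x\cdot\boldsymbol\sigma$, put $\beta=\boldsymbol\nu\cdot\boldsymbol x$. Then

$$\boldsymbol x-\beta\boldsymbol\ell=\boldsymbol\nu\times(\boldsymbol x\times\boldsymbol\ell),\qquad[X,L_a]=2(\boldsymbol x\times\boldsymbol\ell)\cdot\boldsymbol\sigma .\tag{17}$$

If $X$ is holomorphic and $X(-u)=\sigma_zX(u)\sigma_z$, then $\alpha$ and $\beta$ are holomorphic functions of $z$. They are real on $|z|=1$ if $X\in SU(2)$ there.

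**Lemma 1.** *Let $u_*=2\sqrt R$ and $\rho\ge4u_*$. Suppose $X$ is holomorphic on $\rho^{-1}\le|u|\le\rho$ and unitary on $|u|=1$, with $\det X=1$ and $X(-u)=\sigma_zX(u)\sigma_z$. Suppose also that $[X,L_a]=0$, that $Q[X]=0$, and that $\|X\|\le e^{b|u|}$ for $1\le|u|\le\rho$. Then*

$$X=\pm e^{-ig(z)L_a},$$

*where $g$ is holomorphic, is real on $|z|=1$, and obeys $|g|\le14b$ for $4/\rho^2\le|z|\le\rho^2/4$.*

*Proof.* By Eq. (17), $X=\alpha-i\beta L_a$. Cut the $z$ annulus along the negative axis, outward from $-R$ and inward from $-1/R$. On the cut domain, $E$ is holomorphic and can be chosen positive on the unit circle.

The eigenvalue $f=\alpha-i\beta E$ has no zeros, because $\det X=1$. It has zero winding on the unit circle, because $Q[X]=0$. Hence $f=e^{-i\phi}$, with $\phi$ holomorphic on the cut domain and real on the circle. By reflection, $\phi(1/\bar z)=\overline{\phi(z)}$.

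Across a cut, $E$ changes sign and $f$ becomes $1/f$. The sum of the two boundary values of $\phi$ is therefore a constant multiple of $2\pi$ on each cut. At $z=-R$ we have $\phi=n\pi$ for an integer $n$, and reflection gives the same value at $z=-1/R$. So the constant is $2n\pi$ on both cuts.

It follows that $g=(\phi-n\pi)/E$ is continuous across the cuts, and hence holomorphic across them. At the tips it grows at most like an inverse square root, so these singularities are removable. This proves $X=(-1)^ne^{-igL_a}$.

To bound $g$, use Eq. (7) to regard $E$ as an odd holomorphic function of $u$ for $|u|>\sqrt R$. Expand $gE=\sum_{j\ \rm odd}a_ju^j$. Both $f$ and $1/f$ are eigenvalues of $X$, so $|\operatorname{Im}(gE)|\le b|u|$. Taking Fourier coefficients on the circle $|u|=x$ gives

$$|a_jx^j-\bar a_{-j}x^{-j}|\le2bx\qquad(j\ge1).$$

Using this at $x=u_*$ and $x=\rho$, we obtain $|a_j|\le3b\rho^{1-j}$ and $|a_{-j}|\le5bu_*^{1+j}$. On $|u|=\rho/2$, summing the series gives $|gE|\le5b\rho$, while Eq. (7) gives $|E|\ge3\rho/8$. Thus $|g|\le14b$ on that circle. Reflection and the maximum principle complete the proof. ∎

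**Lemma 2.** *For real $u\geq 1$, every protocol satisfies*

$$\limsup_{u\to\infty}u^{-1}\ln\|U(u)\|\le\mathcal A .\tag{18}$$

*For real $u>\sqrt{2+4\gamma^2}$, the drive (8) satisfies*

$$\ln\|G(u)\|\ge s\sqrt{u^2-2-4\gamma^2}.\tag{19}$$

*For real $u\ge1$ and complex $g$, there is a constant $C$ depending only on $\gamma$ such that*

$$e^{|\operatorname{Im}g|E}\le\|e^{-igL_a(u)}\|\le Ce^{|\operatorname{Im}g|E}.\tag{20}$$

*Proof.* Let $D=\operatorname{diag}(1,d(t))$, where $d$ is a positive step function. The anti-Hermitian part of $D^{-1}hD$ has norm at most

$$\tfrac u2|vd-\bar w/d|+C_d(|v|+|w|)/u .$$

The endpoint values and jumps of $D$ contribute a factor independent of $u$. The left side of Eq. (18) is therefore at most $\frac12\int|vd-\bar w/d|\,dt$.

At each time,

$$\inf_{d>0}\tfrac14|vd-\bar w/d|^2=\tfrac12\left(|vw|-\operatorname{Re}vw\right)=\left(\operatorname{Im}\sqrt{vw}\right)^2 .$$

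Let $d_j(t)$ be $\sqrt{|w/v|}$ clipped to $[1/j,j]$, with $d_j=1$ when $v=w=0$. The integrands for $d_j$ decrease to $|\operatorname{Im}\sqrt{vw}|$ and are bounded by $(|v|+|w|)/2$. Each $d_j$ is an almost-everywhere limit of step functions with values in $[1/j,j]$. Dominated convergence gives Eq. (18).

For Eq. (19), use $ds=|d\theta|/(4r)$ as the time variable. After conjugating by $\sigma_z$ if necessary, the evolution is

$$\psi_1'=b_1\psi_2,\qquad\psi_2'=b_2\psi_1,\qquad b_1=Vu-W/u,\qquad b_2=Wu-V/u .$$

Both coefficients are positive, and $b_1b_2\ge u^2-2-4\gamma^2$. Starting from $\psi_1=\psi_2=1/\sqrt2$, the components stay positive and obey $(\psi_1\psi_2)'\ge2\sqrt{b_1b_2}\,\psi_1\psi_2$. Since $\|\psi\|^2\ge2\psi_1\psi_2$, Eq. (19) follows.

Finally, $L_a(u)$ is made real symmetric by $D$ with $d^2=(Wu+V/u)/(Vu+W/u)$. This number lies between $V/W$ and $W/V$, which gives the upper bound in Eq. (20). The lower bound is the spectral radius. ∎

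*Proof of Theorem 2.* Exactness means that $UL_aU^{-1}=(E_a/E_b)L_b$ on the unit circle. Comparing off-diagonal entries shows that $E_a/E_b$ extends meromorphically to $u\ne0$. Its square can then have no simple zeros. By Eq. (7), this forces $R_a=R_b$, so $\gamma_a=\gamma_b$. Conversely, Eq. (9) provides an exact protocol whenever $\gamma_a=\gamma_b$.

For any branch, $X=G^{-1}U$ commutes with $L_a$ on the circle, and hence for all $u\ne0$. Additivity gives $Q=\mathcal Q+Q[X]$, with $Q[X]$ an integer. Adding $2\pi$ to $\theta_b$ lowers $\mathcal Q$ by one, so there is a branch with $Q[X]=0$.

By Eq. (4), Lemma 1 applies for every $\rho$ with the same constant $b$. The function $g$ is therefore bounded on the punctured plane. By Liouville's theorem it is a constant $\tau$, which is real. This proves Eq. (15).

Equations (15) and (20) give $\|G(u)\|\le C\|U(u)\|$ for real $u\ge1$. Comparing Eqs. (18) and (19) yields $s\le\mathcal A$. For the drive (8), $vw=-\lambda^2$, so $\mathcal A=\int|\lambda|\,dt=s$. ∎

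### C. Residual excitations with positive hopping

We now make the impossibility statement quantitative. Write $v=j(t)e^{y(t)}$ and $w=j(t)e^{-y(t)}$, with $j\ge0$ and $y$ real and piecewise continuously differentiable. Define

$$\Lambda=2+\int_0^T(v+w)\,dt,\qquad\mathcal V=\sup|y|+\operatorname{Var}(y),\qquad\Gamma=(1+\mathcal V)\Lambda ,$$

where the total variation $\operatorname{Var}(y)$ includes jumps.

**Theorem 3.** *Fix endpoints with equal $\gamma$ and a number $q>0$. There is a constant $C$ such that every protocol of this form with $|Q|\ge q$, and with arbitrary $\Delta(t)$, satisfies*

$$n_{\rm ex}\ge\exp\left(-C\,\Gamma\ln^2\Gamma\right).\tag{21}$$

For bounded hoppings and bounded $\mathcal V$, this reads $n_{\rm ex}\ge\exp(-CT\ln^2T)$ at large $T$. The power of $T$ cannot be lowered: gapped adiabatic ramps with Gevrey-smooth switching reach errors $\exp(-cT^\eta)$ for every $\eta<1$ [17].

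*Proof.* Positive constants $c$ and $C$ below depend only on the endpoints and $q$. Choose a branch with $|Q-\mathcal Q|\le1/2$. Equation (5) gives $|Q|\le\Lambda$, so $|\theta_b-\theta_a|\le C\Lambda$. By Eq. (4), $X=G^{-1}U$ obeys

$$\ln\|X\|\le C\Lambda\max(|u|,|u|^{-1}).$$

Suppose that

$$n_{\rm ex}\le\exp(-a^2\Lambda\rho\ln\rho),\tag{22}$$

where $a$ is a sufficiently large constant and $\rho\ge4u_*$ will be chosen below. We derive a contradiction in three steps.

*Step 1: a nearby exact propagator.* On the unit circle, $Y=[X,L_a]$ has norm $2E\sqrt{p(k)}$. Its Laurent coefficients in $u$ therefore satisfy $\|Y_n\|\le C\sqrt{n_{\rm ex}}$. Cauchy's estimate on $|u|=(2\rho)^{\pm1}$ also gives $\|Y_n\|\le e^{C\Lambda\rho}(2\rho)^{-|n|}$.

Use the first bound for $|n|\le a\Lambda\rho$ and the second for the remaining terms. For large $a$, summation gives

$$\|Y\|\le e^{-a\Lambda\rho/2}\qquad(\rho^{-1}\le|u|\le\rho).$$

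Since $|\boldsymbol\nu|\le C\rho$ on this annulus, Eq. (17) shows that $X$ differs from $\alpha-i\beta L_a$ by at most $C\rho\,e^{-a\Lambda\rho/2}$. In particular, the determinant $\alpha^2+\beta^2E^2$ is close to one. Using the principal square root, define

$$\tilde X=\frac{\alpha-i\beta L_a}{\sqrt{\alpha^2+\beta^2E^2}} .$$

This matrix is holomorphic on the annulus, has determinant one, commutes with $L_a$, and is unitary on the circle. For large $a$ it satisfies $\|X-\tilde X\|\le e^{-a\Lambda\rho/3}$.

Cauchy's estimate then controls the $k$ derivative of $X-\tilde X$. By Eq. (5), $Q[G\tilde X]=\mathcal Q+Q[\tilde X]$ differs from $Q$ by less than $\frac12\min(q,1)$. The integer $Q[\tilde X]$ must therefore vanish, and $|\mathcal Q|\ge q/2$. Equation (10) now implies $s\ge c$. Lemma 1 gives

$$\tilde X=\pm e^{-igL_a},\qquad|g|\le C\Lambda\quad\text{for}\quad4/\rho^2\le|z|\le\rho^2/4 .\tag{23}$$

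*Step 2: the real axis.* For $u=e^\omega\ge1$, the off-diagonal entries of $h$ are $2j\cosh(\omega\pm y)$. The matrix $D^{-1}hD$ is Hermitian when

$$d^2=\frac{\cosh(\omega-y)}{\cosh(\omega+y)} .$$

We have $|\partial_y\ln d|\le1$ and $|\ln d|\le|y|$. The endpoint values and the variation of $D$ thus give $\|U(u)\|\le e^{2\mathcal V}$.

Consequently, $\ln\|\tilde X\|$ and $\ln\|G\|$ differ by at most $2\mathcal V+\ln2$ for $1\le u\le\rho$. For $u$ larger than a constant, Eqs. (4) and (19) give $su/2\le\ln\|G\|\le Csu$, and Eq. (7) gives $u\le E\le2u$. Combining these with Eq. (20) and $s\ge c$, we find

$$\frac s8\le|\operatorname{Im}g(u^2)|\le Cs\qquad\text{for}\quad u_1\le u\le\frac\rho2,\tag{24}$$

where $u_1=C(1+\mathcal V)$ with a sufficiently large constant.

*Step 3: polynomial approximation.* Put $\zeta=z+1/z$ and

$$F(\zeta)=\frac{\zeta}{z-1/z}\,\frac{g(z)-g(1/z)}{2i}.$$

This function is holomorphic in $\zeta$ and satisfies $F(0)=0$. By Eq. (23) and the maximum principle, $|F|\le C\Lambda$ for $|\zeta|\le\rho^2/5$.

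For real $z$, reflection identifies the second factor with $\operatorname{Im}g(z)$. Equation (24) therefore gives $s/8\le|F|\le Cs$ on $[\zeta_1,Z]$, where $\zeta_1=u_1^2+u_1^{-2}$ and $Z=\rho^2/10$.

The Taylor polynomial $F_N$ of degree $N$ approximates $F$ on $[0,Z]$ within $C\Lambda2^{-N}$. Choose $N=\lceil C\ln\Lambda\rceil$ so that this error is at most $s/16$. Let $\mu=\max_{[0,Z]}|F_N|$. Markov's inequality [18] states that $|F_N'|\le2N^2\mu/Z$ on $[0,Z]$. Now take $\rho=C_1Nu_1$. Since $F_N(0)=0$,

$$|F_N|\le\frac{40}{C_1^2}\,\mu\qquad\text{on }[0,\zeta_1].$$

For large $C_1$, the maximum $\mu$ is attained on $[\zeta_1,Z]$, so $\mu\le Cs$. We arrive at

$$\frac{s}{16}\le|F_N(\zeta_1)|\le\frac{40Cs}{C_1^2},$$

which is false when $C_1$ is a sufficiently large constant.

Assumption (22) thus fails for some $\rho\le C(1+\mathcal V)\ln\Lambda$. For this value, $\Lambda\rho\ln\rho\le C\Gamma\ln^2\Gamma$, which proves Eq. (21). ∎

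## V. Implementation in optical lattices

### A. Two experimental setups

Reference [3] considered a state-dependent lattice and a double-well superlattice. Theorem 2 shows that they differ in an essential way.

In the state-dependent lattice, separate Raman pairs generate $J$ and $\delta$. The regime $|\delta|>|J|$ of Eq. (11) is therefore available, and the two staggered pulses can be supplied by the Zeeman field. Alternatively, a common phase shift of $\pi/2$ in the Raman couplings turns Eq. (11) into Eq. (8), and no pulses are needed.

In the superlattice, the hoppings have a fixed sign. Within the model (2), no modulation of the well depths and offsets alone gives exact transport. A force is required. Two opposite kicks that imprint a phase $\pi/2$ per site convert an evolution with positive hoppings $\lambda V$ and $\lambda W$ into Eq. (8). This is the impulsive form of the acceleration pulse in Ref. [9].

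As an example, take $\delta_0=\Delta_0=0.1J$ and $J_m=J$, so that the hopping strength is that of the original scheme. Then $\theta_0=\arctan4$, and Eq. (13) gives $T_{\rm kink}\approx0.66/J$. Even if the staggered pulses are restricted to $|\Delta|\le J$, the whole real sequence lasts about $3.8/J$. The ramp proposed in Ref. [3] lasts $10^3/J$. All switching must remain slow enough to avoid populating bands outside the model.

### B. Measurement methods

The center-of-mass measurement of Ref. [3] applies unchanged and yields Eq. (10). Band mapping gives $p(k)$, which tests both the exactness of the transfer and the error-corrected form of Eq. (12).

The scheme does not become more sensitive to amplitude errors as the gap closes. If both hoppings have relative errors at most $\epsilon$, the propagator changes in norm by at most $\epsilon\int(|v|+|w|)\,dt=\epsilon\theta_0$. Hence $p(k)\le\epsilon^2\theta_0^2$ at every momentum.

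## VI. Conclusions

We have found the fastest excitation-free simulation of the FPN in the generalized SSH model. Its duration is $\pi|\mathcal N_s|/(2J_m)$, and it transports exactly the adiabatic charge. We have also shown that every exact protocol reproduces the propagator of a Toda flow up to a dynamical phase, and must use at least the amount (16) of negative or complex hopping. Positive-hopping protocols instead obey the error bound (21).

These results concern noninteracting, translation-invariant chains with nearest-neighbor hopping. Theorems 2 and 3 use the full Brillouin zone and do not exclude exact control of the finitely many momenta on a small ring. Whether similar limits hold with interactions remains open.
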